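# Optimal uniqueness constants and the sharp positivity threshold for the superlinear plasma problem

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded connected $C^{2,\beta}$ domain with $|\Omega|=1$. Let $1<p<p_N$, where $p_N=N/(N-2)$ and $p_2=\infty$. For $\lambda\ge0$ we study the solutions $(\alpha,\psi)\in\mathbb R\times C^{2,\beta}(\overline\Omega)$ of

$$
-\Delta\psi=(\alpha+\lambda\psi)_+^p\ \text{ in }\Omega,\qquad \psi=0\ \text{ on }\partial\Omega,\qquad \int_\Omega(\alpha+\lambda\psi)_+^p=1. \tag{$P_\lambda$}
$$

Write $\Lambda(\Omega,r)=\inf_{f\in H^1_0(\Omega)\setminus\{0\}}\|\nabla f\|_2^2/\|f\|_r^2$. Define the uniqueness and positivity thresholds by

$$
\begin{aligned}
\lambda_u(\Omega,p)&=\sup\{L:(P_\lambda)\text{ has exactly one solution for every }\lambda\le L\},\\
\lambda_+(\Omega,p)&=\inf\{\lambda:(P_\lambda)\text{ has a solution with }\alpha\le0\}.
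\end{aligned}
$$

### Previous results

Solutions exist for every $\lambda$ [BB], and on balls they are unique [BS, BJW]. On general domains, Bartolucci and Jevnikar [BJ] proved uniqueness among solutions with $\alpha>0$ for $\lambda<\frac1p\Lambda(\Omega,2p)$. For $N=2$, Bartolucci, Jevnikar and Wu [BJW] proved

$$
\lambda_+\ge\Big(\frac{8\pi}{p+1}\Big)^{\frac{p-1}{2p}}\Lambda(\Omega,p+1)^{\frac{p+1}{2p}}, \tag{1}
$$

with equality only for the disc. They deduced uniqueness below the smaller of these two numbers. For $N\ge3$ they obtained a non-sharp substitute for (1).

Bartolucci, Jevnikar, Wei and Wu [BJWW] then proved, in every dimension, that $\lambda_+>\frac1p\Lambda(\Omega,2p)$ and

$$
\lambda_u\ge\lambda_*>\tfrac1p\Lambda(\Omega,2p). \tag{2}
$$

Here $\lambda_*$ is the threshold below which all solutions are strictly linearly stable. The bounds (1) and (2) are extended to general operators in [BGJWW]. To my knowledge, (2) is the best known explicit uniqueness range on general domains.

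Two questions are left open in [BJWW]: whether (1) has a sharp extension to $N\ge3$, and whether $\lambda_*>\lambda_+$ on convex domains.

### New results

In the plane, $r\Lambda(\Omega,r)\to8\pi e$ as $r\to\infty$ [RW]. The explicit range in (2) therefore has order $p^{-2}$. We show that the correct order is $p^{-1}$, and we find the optimal constants.

**Theorem 1.** Let $N=2$ and $p>1$. Then $(P_\lambda)$ has exactly one solution whenever

$$
\lambda\le\max\Big\{\frac{8\pi}{p+1},\quad \frac14\Lambda(\Omega,2p),\quad \frac2e\,600^{-1/p}\Lambda(\Omega,2p)\Big\}.
$$

The next result enlarges the explicit range in (2) for every domain, exponent and dimension.

**Theorem 2.** Let $N\ge2$ and $1<p<p_N$. Then $(P_\lambda)$ has exactly one solution whenever

$$
\lambda\le\Big(\frac53\Big)^{1-\frac1p}\,\frac1p\Lambda(\Omega,2p).
$$

Let $\mathbb D$ be the ball of volume one, and let $\omega_N$ be the volume of the unit ball. Put

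$$
\sigma=\frac Np+2-N\in(0,2),\qquad \kappa=\frac{(p+1)\sigma}{N+2-(N-2)p},
$$

$$
\mathcal E=\frac{(p+1)\,\omega_N^{-2/N}}{N\,(N+2-(N-2)p)},\qquad 
\lambda_{\mathbb D}=\mathcal E^{-\frac{p-1}{2p}}\Lambda(\mathbb D,p+1)^{\frac{p+1}{2p}}.
$$

**Theorem 3.** Let $N\ge2$ and $1<p<p_N$. Then

$$
\lambda_+(\Omega,p)\ge\lambda_{\mathbb D}\left(\frac{\Lambda(\Omega,p+1)}{\Lambda(\mathbb D,p+1)}\right)^{\kappa}, \tag{3}
$$

with equality if and only if $\Omega$ is a ball. Moreover, every solution with $\alpha\le0$ satisfies

$$
\int_{\{\alpha+\lambda\psi>0\}}|\nabla\psi|^2\le\mathcal E\,(\lambda/\lambda_{\mathbb D})^{(N-2)/\sigma}. \tag{4}
$$

For $N=2$ these are (1) and the sharp energy estimate of [BJW]. For $N\ge3$, Theorem 3 answers the first question of [BJWW].

**Theorem 4.**

(a) If $\Omega\subset\mathbb R^2$ lies in a strip of width $1/3$, then $p\,\lambda_u(\Omega,p)\to8\pi$ as $p\to\infty$. Hence neither $8\pi$ nor $2/e$ can be increased in Theorem 1, even for ellipses, and

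$$
\lim_{p\to\infty}\ \inf_{\Omega}\frac{\lambda_u(\Omega,p)}{\Lambda(\Omega,2p)}=\frac2e .
$$

(b) For every $N\ge2$ and $1<p<p_N$ there are ellipsoids with $\lambda_*\le\lambda_u\le\lambda_+$.

Part (b) answers the second question of [BJWW] in the negative. This contrasts with the recently proved uniqueness for the Lane–Emden equation on convex planar domains [BCDT, CLPZZ].

We do not determine the best uniqueness constant for a fixed $p$. The numbers $1/4$, $5/3$ and $600$ are not claimed to be optimal.

## 2. Preliminaries

Let $G$ be the Dirichlet Green operator of $\Omega$. For a solution of $(P_\lambda)$ we write

$$
n=p-1,\qquad u=\alpha+\lambda\psi,\qquad V=p\lambda u_+^{\,n}.
$$

Thus $-\Delta u=\lambda u_+^p$, $\int u_+^p=1$, and $u\ge\alpha=u|_{\partial\Omega}$.

The decreasing rearrangement $u^*$ is continuous on $[0,1]$ and locally absolutely continuous on $(0,1]$. It satisfies Talenti's inequality [T]:

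$$
-(u^*)'(s)\le\lambda\,\Theta(s)\int_0^s(u^*)_+^p\quad\text{a.e.},\qquad 
\Theta(s)=N^{-2}\omega_N^{-2/N}s^{2/N-2}. \tag{5}
$$

Equality holds for radially decreasing solutions on balls.

A solution with $\lambda>0$ is called *degenerate* if there is a function $\phi\not\equiv0$ with

$$
\phi\in H^1_0(\Omega)+\mathbb R,\qquad -\Delta\phi=V\phi,\qquad \int_\Omega V\phi=0. \tag{6}
$$

The following continuation argument is the one used in [BJ, BJWW].

**Lemma 5.** The set of solutions $(\lambda,\alpha,\psi)$ with $0\le\lambda\le L$ is compact. If no solution with $0<\lambda\le L$ is degenerate, then $(P_\lambda)$ has exactly one solution for every $\lambda\le L$.

*Proof.* Since $\psi\ge0$ and $|\Omega|=1$, we have $-L\|\psi\|_\infty\le\alpha\le1$. As $p<p_N$, there is $r>N/2$ with $p(1-1/r)<1$. Then

$$
\|\psi\|_\infty\le C\|u_+^p\|_r\le C(1+L\|\psi\|_\infty)^{p(1-1/r)}.
$$

This bounds $\psi$ and $\alpha$, and elliptic estimates give compactness.

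Solutions are the zeros of the $C^1$ map

$$
(\lambda,\alpha,\psi)\mapsto\Big(\int u_+^p-1,\ \psi-G u_+^p\Big)\in\mathbb R\times C(\overline\Omega).
$$

Its derivative in $(\alpha,\psi)$ is a compact perturbation of the identity. If $(a,\xi)$ lies in the kernel, then $\phi=a+\lambda\xi$ satisfies $-\Delta\xi=pu_+^n\phi$ and $\int u_+^n\phi=0$. Hence $\phi=0$: by nondegeneracy if $\lambda>0$, and because $\phi$ is constant if $\lambda=0$. So $(a,\xi)=0$.

By the implicit function theorem and compactness, the number of solutions is constant on $[0,L]$. It equals one at $\lambda=0$. ∎

## 3. Proof of Theorem 2

The bound (2) comes from keeping the first eigenvalue of $-\Delta-V$ nonnegative. We allow that eigenvalue to be negative, and use the equation for $u$ to control the effect of the constraint.

Write $\Lambda=\Lambda(\Omega,2p)$ and suppose $0<p\lambda\le(5/3)^{n/p}\Lambda$. By Lemma 5 it suffices to exclude (6).

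If $\alpha\le0$, then $u_+\in H^1_0$, and Hölder's inequality gives

$$
\Lambda\|u_+\|_{2p}^2\le\lambda\int u_+^{p+1}\le\lambda\|u_+\|_{2p}^2 .
$$

This is impossible, because $(5/3)^{n/p}<e^{n/p}\le p$. So $\alpha>0$, and $V>0$ on $\overline\Omega$.

The operator $Kf=G(Vf)$ is compact, positive and self-adjoint for $\langle f,g\rangle=\int Vfg$. Let $\mu_1>\mu_2\ge\dots>0$ be its eigenvalues, with an orthonormal eigenbasis $f_j$ and $f_1>0$. Set

$$
a_j=\langle1,f_j\rangle,\qquad b_j=\langle u,f_j\rangle,\qquad \theta_j=\frac{a_jb_j}{p\lambda}.
$$

The equation $u=\alpha+\frac1pKu$ gives $(p-\mu_j)b_j=p\alpha a_j$. Since $a_1,b_1>0$, we have $\mu_1<p$. Since also $\langle1,u\rangle=p\lambda$, we obtain

$$
\theta_j\ge0,\qquad \sum_j\theta_j=1,\qquad a_j^2=\frac\lambda\alpha(p-\mu_j)\theta_j. \tag{7}
$$

**The second eigenvalue.** The function $f_2$ changes sign. One of its positive and negative parts, call it $f$, satisfies $\int_{\{f>0\}}u^p\le\frac12$. Then

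$$
\mu_2\Lambda\|f\|_{2p}^2\le\mu_2\int|\nabla f|^2=\int Vf^2\le p\lambda\,2^{-n/p}\|f\|_{2p}^2 .
$$

By concavity of $t^{n/p}$,

$$
\mu_2\le(5/6)^{n/p}\le1-\frac n{6p}. \tag{8}
$$

**The first eigenvalue.** Put $\theta=\theta_1$ and $Q=\int u^nf_1^2=1/(p\lambda)$. Hölder's inequality with weights $\frac n{2p-1},\frac n{2p-1},\frac1{2p-1}$ gives

$$
Q^{2p-1}\le\Big(\int u^nf_1\Big)^n\Big(\int u^pf_1\Big)^n\int f_1^{2p}=(\theta Q)^n\int f_1^{2p}.
$$

So $Q\le\theta^{n/p}\|f_1\|_{2p}^2$. Together with $\mu_1\Lambda\|f_1\|_{2p}^2\le p\lambda Q$, this yields

$$
\mu_1\le(5\theta/3)^{n/p}\le1+\frac{n(5\theta-3)}{3p}. \tag{9}
$$

**Conclusion.** Suppose that $\phi\not\equiv0$ solves (6) and has boundary value $c$. Then $(1-\mu_j)\langle\phi,f_j\rangle=ca_j$ for all $j$.

If $c=0$, then (8) makes $\phi$ a multiple of $f_1$, which contradicts $\langle\phi,1\rangle=0$. So $c\ne0$, and therefore $\mu_1\ne1$. The constraint now reads $\sum_j a_j^2/(1-\mu_j)=0$. By (7), this means

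$$
1+n\sum_j\frac{\theta_j}{1-\mu_j}=0 .
$$

This forces $\mu_1>1$, so $5\theta>3$ by (9). Using (8) and (9),

$$
\frac{3p\theta}{5\theta-3}\le\frac{n\theta}{\mu_1-1}\le1+\frac{n(1-\theta)}{1-\mu_2}\le p(7-6\theta).
$$

Hence $30\theta^2-50\theta+21\le0$. This is impossible, since the discriminant is $-20$. ∎

## 4. Proof of Theorem 1

The Alexandrov–Bol inequality does not apply directly to the metric $V|dx|^2$, because its curvature contains an uncontrolled term in $|\nabla u|^2$. We apply it instead to all tangent exponentials of $V$. We then select one of them whose mass can be compared with $p\lambda$.

### 4.1. A Poincaré inequality

The next lemma is a version of the spectral estimates of Bandle [B], Suzuki [S] and Bartolucci–Lin [BL]. We include a proof that covers multiply connected domains.

We use the classical Alexandrov–Bol inequality [B, S]. It states that if $D$ is a smooth Jordan domain, $w\in C^2(\overline D)$, $-\Delta w\le e^w$ and $a=\int_De^w$, then

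$$
\Big(\int_{\partial D}e^{w/2}\Big)^2\ge\tfrac12a(8\pi-a). \tag{10}
$$

**Lemma 6.** Let $w\in C^2(\overline\Omega)$ satisfy $-\Delta w\le e^w$ and $w\ge w_0$ in $\Omega$, with $w=w_0$ on $\partial\Omega$ for a constant $w_0$. If $A=\int_\Omega e^w\le8\pi$, then

$$
\min_{c\in\mathbb R}\int_\Omega e^w(\varphi-c)^2\le\frac A{8\pi}\int_\Omega|\nabla\varphi|^2\qquad\text{for all }\varphi\in H^1_0(\Omega).
$$

*Proof.* Extend $w$ by $w_0$ outside $\Omega$. The outer normal derivative of $w$ is nonpositive, so $-\Delta w\le e^w$ in distributions on $\mathbb R^2$. By uniform continuity, the mollifications of $w$ satisfy the same inequality after adding constants that tend to zero. Hence (10) holds for the extension.

Let $\Phi$ be the $8\pi$-periodic function equal to $\sqrt{a(8\pi-a)/2}$ on $[0,8\pi]$. It is a concave increasing function of $\operatorname{dist}(a,8\pi\mathbb Z)$ and vanishes at $0$. So it is even and subadditive. Also $\Phi(a)^2\le4\pi a$ for $a\ge0$.

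Let $D$ be any smooth Jordan domain and $a=\int_De^w$. We claim that $\int_{\partial D}e^{w/2}\ge\Phi(a)$. For $a\le8\pi$ this is (10). For $a>8\pi$, the Euclidean isoperimetric inequality gives

$$
\Big(\int_{\partial D}e^{w/2}\Big)^2\ge4\pi e^{w_0}|D\setminus\Omega|\ge4\pi(a-8\pi)\ge\Phi(a)^2 .
$$

The indicator of a smooth open set $E\Subset\Omega$ is a signed sum of the indicators of the Jordan domains bounded by its boundary curves. Therefore

$$
\int_{\partial E}e^{w/2}\ge\Phi\Big(\int_Ee^w\Big). \tag{11}
$$

By density we may assume $\varphi\in C_c^\infty(\Omega)$. Let $c$ be a median of $\varphi$ for the measure $e^wdx$ on $\Omega$. For a regular value $t>c$ with $t\neq0$, put $a=\int_{\{\varphi>t\}}e^w\le A/2$. One of the sets $\{\varphi>t\}$ and $\{\varphi<t\}$ is compactly contained in $\Omega$. Since $a\le A-a\le8\pi-a$, (11) gives

$$
\int_{\{\varphi=t\}}e^{w/2}\ge\min\{\Phi(a),\Phi(A-a)\}=\Phi(a).
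$$

Let $g$ be the decreasing rearrangement of $(\varphi-c)_+$ with respect to $e^wdx$, so that $g(A/2)=0$. The coarea formula and the Cauchy–Schwarz inequality, as in the Pólya–Szegő principle, give

$$
\int_{\{\varphi>c\}}|\nabla\varphi|^2\ge\int_0^{A/2}\Phi^2g'^2\,da
\ge\frac{8\pi}A\int_0^{A/2}\frac{a(A-a)}2g'^2\,da\ge\frac{8\pi}A\int_0^{A/2}g^2\,da .
$$

For the last step, reflect $g$ oddly about $A/2$. The Legendre operator $-\big(\frac{a(A-a)}2g'\big)'$ on $(0,A)$ has first nonzero eigenvalue $1$.

Adding the same estimate for $-\varphi$, with median $-c$, completes the proof. ∎

### 4.2. A one-dimensional inequality

We regard functions on $[0,1)$ as random variables, with $\mathbb E=\int_0^1dx$.

**Lemma 7.** Let $Z$ be bounded and absolutely continuous on $[0,1)$, with $Z(0)=0$ and $0\le Z'(x)\le2/(1-x)$. Put $d=\mathbb EZ$, $z=d-Z$ and $\chi(\tau)=\log\mathbb Ee^{\tau z}$. Then $d\le2$, and

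$$
\tau^{-2}\chi(\tau)\le\min\{2,\ \chi(-1)+\tfrac23\}\qquad\text{for all }\tau>0 .
$$

*Proof.* The variable $X(x)=-2\log(1-x)$ is exponential with mean $2$. The difference $X-Z$ is nonnegative and nondecreasing, so $d\le2$. By convexity,

$$
e^{\tau(2-X)}\ge e^{\tau z}+\tau e^{\tau z}(2-X-z).
$$

Both $e^{\tau z}$ and $2-X-z$ are nonincreasing, and the latter has mean zero. By Chebyshev's integral inequality, their product has nonnegative mean. Thus

$$
\chi(\tau)\le2\tau-\log(1+2\tau)\le2\tau^2 .
$$

For the other bound, let $H(t)=\max\{t,t^2/2\}$. For $\tau\ge0$, $\chi''(\tau)$ is the variance of $Z$ under the probability density proportional to $e^{-\tau Z}$. It is at most the mean of $\max\{1,(Z-1)^2\}$ under that density. This function is nondecreasing and the density is nonincreasing. Chebyshev's inequality therefore gives

$$
\chi''(\tau)\le\mathbb E\max\{1,(Z-1)^2\}=1+2\,\mathbb EH(Z)-2d .
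$$

Now $\chi(0)=\chi'(0)=0$ and $\chi(-1)=\log\mathbb Ee^Z-d$. So it remains to prove

$$
\mathbb EH(Z)\le\log\mathbb Ee^Z+\tfrac16 . \tag{12}
$$

For $0\le t<\sup Z$, let $x_t=\max\{x:Z(x)\le t\}$. Then

$$
e^{t/2}\,\mathbb P(Z>t)=e^{-(X-Z)(x_t)/2}.
$$

The left side is thus nonincreasing in $t$ and at most $1$, and it vanishes for large $t$. It is therefore the tail function of a bounded random variable $T\ge0$. Consequently $Z$ has the law of $\min\{X,T\}$, with $T$ independent of $X$. By concavity of the logarithm, it suffices to prove (12) for $Z=\min\{X,2L\}$ with $L$ constant.

If $L\le1$, then $H(Z)=Z$ and Jensen's inequality applies. If $L\ge1$, direct integration gives

$$
\mathbb Ee^Z=2e^L-1,\qquad \mathbb EH(Z)=2+\frac6e-4(1+L)e^{-L}.
$$

The function $F(L)=L+4(1+L)e^{-L}$ is convex on $[1,\infty)$. It satisfies $F(2)>3.62$ and $-0.09<F'(2)<0<F'(2.2)$, so $F>3.6$ there. Hence

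$$
\log\mathbb Ee^Z-\mathbb EH(Z)\ge F(L)+\log(2-e^{-1})-2-\frac6e>3.6+0.48-4.21>-\frac16 .\qquad∎
$$

### 4.3. Degenerate solutions

**Proposition 8.** Let $N=2$, and let $\lambda_1=\Lambda(\Omega,2)$ be the first Dirichlet eigenvalue. If $(P_\lambda)$ has a degenerate solution, then $b=p\lambda/(8\pi)$ satisfies

$$
b^p\ge\max\Big\{e^{-2/3},\ \frac{\lambda_1}{8\pi e^4}\Big\}.
$$

*Proof.* **Step 1: tangent exponentials.** For $m>0$ define

$$
W_m=p\lambda\,m^n\,e^{n(u/m-1)} .
$$

For all real $t$ we have $t_+^n\le e^{n(t-1)}$ and $nt_+^p\le pe^{n(t-1)}$. In the second inequality, the ratio of the left side to the right side is largest at $t=p/n$, where it equals $(1+1/n)^n/e<1$. Therefore

$$
V\le W_m,\qquad -\Delta\log W_m=\frac nm\lambda u_+^p\le W_m. \tag{13}
$$

Let $\phi\not\equiv0$ solve (6). It is not constant, and

$$
\int|\nabla\phi|^2=\int V\phi^2=\min_c\int V(\phi-c)^2\le\min_c\int W_m(\phi-c)^2 .
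$$

Lemma 6 then shows that

$$
\int_\Omega W_m\ge8\pi\qquad\text{for every }m>0. \tag{14}
$$

Since $\int V\phi^2>0=\int V\phi$, the function $\phi$ changes sign. One of its positive and negative parts lies in $H^1_0$. Testing (6) with that part gives

$$
\lambda_1\le\max V. \tag{15}
$$

**Step 2: the choice of $m$.** Let $W_m^*=p\lambda m^ne^{n(u^*/m-1)}$. By (14) there is a unique $S(m)\in(0,1]$ with $\int_0^{S(m)}W_m^*=8\pi$, and $S(m)$ is continuous in $m$. Consider

$$
\int_0^{S(m)}(u^*-m)\,W_m^*\,ds .
$$

This integral is nonpositive for $m=\max u$. It is positive for small $m$, because as $m\to0$ we have $W_m^*\to\infty$ uniformly on $\{u^*\ge\frac12\max u\}$, so $S(m)\to0$. Fix an $m$ for which the integral vanishes, and write $S=S(m)$.

**Step 3: a slope bound.** Put $w=\log W_m^*$ and $a(s)=\int_0^se^{w}$. By (5) and (13), $-4\pi sw'\le a$. Hence

$$
(a-sa')'=-sw'a'\le\frac{aa'}{4\pi},\qquad\text{and so}\qquad sa'\ge a\Big(1-\frac a{8\pi}\Big).
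$$

The variable $x=a(s)/(8\pi)$ maps $[0,S]$ diffeomorphically onto $[0,1]$. On $(0,S)$ we have

$$
-w'\le\frac a{4\pi s}\le\frac2{1-x}\,\frac{dx}{ds}.
$$

Thus $Z=w(0)-w$, as a function of $x$, satisfies the hypotheses of Lemma 7.

The function $n(u^*/m-1)$ differs from $-Z$ by a constant, and it has mean zero by Step 2. So it equals $z$. With $\gamma=bm^n$, we get

$$
u^*=m(1+z/n),\qquad W_m^*=8\pi\gamma e^z,\qquad ds=\gamma^{-1}e^{-z}\,dx .
$$

**Step 4: the constraints.** From $S\le1$, and from (13), (15) and $z\le d\le2$, we obtain

$$
\gamma\ge e^{\chi(-1)},\qquad \gamma\ge\frac{\lambda_1}{8\pi e^2}. \tag{16}
$$

Let $J=\mathbb E[(1+z/n)_+^p\,e^{-z}]$. The mass constraint gives

$$
1\ge\int_0^S(u^*)_+^p\,ds=\frac{mJ}b .
$$

Hölder's inequality gives

$$
1=\mathbb E(1+z/n)\le J^{1/p}\big(\mathbb Ee^{z/n}\big)^{n/p}.
$$

Combining these two inequalities,

$$
b^p\ge b\,m^nJ^n\ge\gamma\,e^{-n^2\chi(1/n)}.
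$$

Both claimed bounds now follow from (16) and Lemma 7 with $\tau=1/n$. ∎

### 4.4. End of the proof

We first show that

$$
\Lambda(\Omega,2p)\le\frac{4\pi e}p\Big(\frac{e\lambda_1}{2\pi}\Big)^{1/p}, \tag{17}
$$

using an averaging device of Lieb [L].

Let $h$ be the first Dirichlet eigenfunction, with $\|h\|_2=1$. Let $\eta\ge0$ be Lipschitz with compact support, and put $f_y=h\,\eta(\cdot-y)$. The cross term integrates to zero in $y$, so

$$
\int_{\mathbb R^2}\|\nabla f_y\|_2^2\,dy=\|\nabla\eta\|_2^2+\lambda_1\|\eta\|_2^2 .
$$

By Jensen's inequality, $\|f_y\|_{2p}^2\ge\|\eta\|_{2p}^{2-2p}\int h^2\eta(\cdot-y)^{2p}$. Integrating in $y$ gives

$$
\Lambda(\Omega,2p)\,\|\eta\|_{2p}^2\le\|\nabla\eta\|_2^2+\lambda_1\|\eta\|_2^2 .
$$

Take $\eta(x)=\min\{p/2,\log_+(R/|x|)\}$ with $R^2=2/\lambda_1$. Then

$$
\|\nabla\eta\|_2^2=\pi p,\qquad \lambda_1\|\eta\|_2^2\le\pi,\qquad 
\|\eta\|_{2p}^2\ge\frac{p^2}{4e}\Big(\frac{2\pi}{\lambda_1}\Big)^{1/p}.
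$$

Since $1+1/p\le e^{1/p}$, (17) follows.

Now suppose that $(P_\lambda)$ has a degenerate solution. Since $e^{-2/3}>\frac12\ge(1+1/p)^{-p}$, Proposition 8 gives $\lambda>8\pi/(p+1)$. Together with (17), it also gives

$$
\lambda\ge\frac2e(4e^5)^{-1/p}\Lambda(\Omega,2p)>\frac2e\,600^{-1/p}\Lambda(\Omega,2p).
$$

Lemma 5 yields the first and third ranges in Theorem 1.

For $p\ge6$ we have $\frac2e600^{-1/p}\ge\frac2e600^{-1/6}>0.253$. For $p\le6$ we use Theorem 2: its factor $(5/3)^{1-1/p}/p$ decreases in $p$ and exceeds $0.255$ at $p=6$. This gives the range $\lambda\le\frac14\Lambda(\Omega,2p)$. ∎

## 5. Proof of Theorem 3

We prove a reverse Hölder inequality of Payne–Rayner and Chiti type. For Sobolev extremals, such inequalities are due to Carroll and Ratzkin [CR]. Our solutions need not be extremal, so we use a sliding argument.

**The radial solution.** By [GNN], the Lane–Emden equation has a unique positive solution on $\mathbb D$. It is radially decreasing and is extremal for $\Lambda(\mathbb D,p+1)$. Let $U_0$ be its multiple with $\int U_0^p=1$, and write $-\Delta U_0=\ell U_0^p$.

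The Pohozaev identity gives $\int U_0^{p+1}=\ell\mathcal E$. Hence $\Lambda(\mathbb D,p+1)=\ell(\ell\mathcal E)^{n/(p+1)}$, which means $\ell=\lambda_{\mathbb D}$.

Take a solution of $(P_\lambda)$ with $\alpha\le0$. Then $\lambda>0$ and $v=u_+\in H^1_0(\Omega)$. Put

$$
t=(\lambda/\lambda_{\mathbb D})^{1/\sigma},\qquad U(x)=t^{N/p}U_0(tx),\qquad U_k(x)=k^{2/n}U(kx)\quad(k\ge1).
$$

Each $U_k$ solves $-\Delta U_k=\lambda U_k^p$ on a ball and vanishes on its boundary. Moreover $\int U_k^p=k^\nu$, where $\nu=p\sigma/n>0$.

Extend all rearrangements by zero to $[0,\infty)$, and set

$$
M(s)=\int_0^s(v^*)^p,\qquad M_k(s)=\int_0^s(U_k^*)^p=k^\nu M_1(k^Ns).
$$

**Claim: $M\le M_1$.** The ratio $M(s)/M_k(s)$ extends continuously to $(k,s)\in[1,\infty)\times[0,\infty]$, and it is at most $k^{-\nu}M(s)/M_1(s)$. So if the claim fails, there is $k>1$ with $\max_s M/M_k=1$.

The ratio equals $k^{-\nu}<1$ at $s=\infty$, so the maximum is attained at a finite $s_0$. There $v^*(s_0)=U_k^*(s_0)$. This follows by differentiation if $s_0>0$, and by taking the limit of the ratio if $s_0=0$.

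For $s\ge s_0$ in the support of $U_k^*$, (5) gives

$$
v^*(s)\ge v^*(s_0)-\lambda\int_{s_0}^s\Theta M\ge U_k^*(s_0)-\lambda\int_{s_0}^s\Theta M_k=U_k^*(s).
$$

Outside that support, $v^*\ge U_k^*$ trivially. Since $M(s_0)=M_k(s_0)$, we get $1=M(\infty)\ge M_k(\infty)=k^\nu$. This contradiction proves the claim.

**The estimates.** Integrating by parts, and then using the claim and Hölder's inequality,

$$
\int v^{p+1}=\int M\,d(-v^*)\le\int M_1\,d(-v^*)=\int(U^*)^pv^*\le\|U\|_{p+1}^p\|v\|_{p+1}.
$$

Thus $\|v\|_{p+1}\le\|U\|_{p+1}$, and equality forces $v^*=U^*$.

We have $\int|\nabla v|^2=\lambda\int v^{p+1}$ and $\int U^{p+1}=\lambda\mathcal E\,t^{N-2}$. This proves (4). Furthermore,

$$
\Lambda(\Omega,p+1)\le\lambda\|v\|_{p+1}^n\le\lambda\|U\|_{p+1}^n=(\lambda/\lambda_{\mathbb D})^{1/\kappa}\Lambda(\mathbb D,p+1), \tag{18}
$$

which proves (3).

**Equality.** Suppose that equality holds in (3). By the compactness in Lemma 5, $\lambda_+$ is attained by a solution with $\alpha\le0$. For this solution, both inequalities in (18) are equalities.

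The first equality makes $v$ a Sobolev extremal, so $v>0$ throughout $\Omega$. The second shows that $U$ is the Schwarz symmetrization of $v$ and has the same Dirichlet integral. The only critical point of $U$ in its ball is the centre, so $v$ is a translate of $U$ by the Brothers–Ziemer theorem [BZ]. Hence $\Omega$ is a ball.

Conversely, on $\mathbb D$ the pair $(0,U_0/\lambda_{\mathbb D})$ solves $(P_{\lambda_{\mathbb D}})$. ∎

## 6. Proof of Theorem 4

The use of thin domains follows an idea of Bartolucci and De Marchis [BD] for the mean field equation.

The free energy

$$
\mathcal F_\lambda(\rho)=\frac p{p+1}\int\rho^{1+1/p}-\frac\lambda2\int\rho\,G\rho
$$

attains its minimum over probability densities in $L^{1+1/p}(\Omega)$. Every minimizer equals $u_+^p$ for a solution of $(P_\lambda)$; see [BB] and [BJW, Appendix A].

Any solution satisfies $\lambda\int u_+^p\psi=\int u_+^{p+1}-\alpha$. Therefore

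$$
2\mathcal F_\lambda(u_+^p)=\frac{p-1}{p+1}\int u_+^{p+1}+\alpha>\alpha. \tag{19}
$$

**Lemma 9.** Suppose that $\Omega$ lies in a slab of width $\delta$ and $p\lambda\le8/(e\delta^2)$. Then $(P_\lambda)$ has a solution with

$$
\alpha\ge1-\frac1p\qquad\text{and}\qquad \mathcal F_\lambda(u^p)\ge\frac p{p+1}-\frac1{2p}.
$$

*Proof.* Let $\mathcal C=\{\psi\in C(\overline\Omega):0\le\psi\le e\delta^2/8\}$. For $\psi\in\mathcal C$ we have $\lambda\psi\le1/p$. So there is a unique $\alpha\in[1-1/p,1]$ with $\int(\alpha+\lambda\psi)^p=1$, and it depends continuously on $\psi$.

We have $(\alpha+\lambda\psi)^p\le e$, and comparison with the slab gives $G1\le\delta^2/8$. Hence the compact map $\psi\mapsto G[(\alpha+\lambda\psi)^p]$ sends $\mathcal C$ into itself. Schauder's theorem gives a fixed point. The energy bound follows from $\int u^{p+1}\ge1$ and $\lambda\psi\le1/p$. ∎

*Proof of (a).* Since $8\pi<72/e$, we can fix $b>1$, arbitrarily close to $1$, with $8\pi b\le72/e$. Let $\lambda=8\pi b/p$. Lemma 9 with $\delta=1/3$ gives a solution whose free energy is at least $1-O(1/p)$.

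Fix a disc $B\subset\Omega$. For large $p$, let $\rho$ be the uniform probability density on the concentric disc of area $b^{-p}$. On that disc, $G\rho\ge\frac1{4\pi}\log(|B|b^p)$. Therefore

$$
\min\mathcal F_\lambda\le b-b\log b+O(1/p).
$$

Since $b-b\log b<1$, the minimizer gives a second solution when $p$ is large. Letting $b\downarrow1$ shows that $\limsup_{p\to\infty} p\lambda_u\le8\pi$. Theorem 1 and the limit $p\Lambda(\Omega,2p)\to4\pi e$ from [RW] now give all the assertions. ∎

*Proof of (b).* Take an ellipsoid of volume one whose shortest axis has length $\delta$. Testing with the uniform density on an inscribed ball of diameter $\delta$ gives

$$
\min\mathcal F_\lambda\le C_1\delta^{-N/p}-C_2\lambda\,\delta^{2-N},
$$

where $C_1,C_2>0$ depend only on $N$ and $p$. By (19), $\lambda_+\le(C_1/C_2)\,\delta^{-\sigma}$.

Since $\sigma<2$, Lemma 9 applies at $\lambda=\lambda_+$ when $\delta$ is small, and it gives a solution with $\alpha>0$. By compactness, there is also a solution with $\alpha\le0$ at $\lambda=\lambda_+$. Hence $\lambda_u\le\lambda_+$. Finally, $\lambda_*\le\lambda_u$ by (2). ∎

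## References

- [B] C. Bandle, *Isoperimetric Inequalities and Applications*, Pitman, 1980.
- [BB] H. Berestycki, H. Brezis, On a free boundary problem arising in plasma physics, *Nonlinear Anal.* 4 (1980).
- [BCDT] D. Bartolucci, P. Cosentino, R. Dutta, P.-D. Thizy, Uniqueness of positive solutions of the planar Lane–Emden equation on bounded convex domains, arXiv:2612.01713.
- [BD] D. Bartolucci, F. De Marchis, Supercritical mean field equations on convex domains and the Onsager's statistical description of two-dimensional turbulence, *Arch. Ration. Mech. Anal.* 217 (2015).
- [BGJWW] D. Bartolucci, G. Gu, A. Jevnikar, J. Wei, R. Wu, Qualitative bifurcation diagram for Grad-Shafranov type equations, arXiv:2607.26861.
- [BJ] D. Bartolucci, A. Jevnikar, On the uniqueness and monotonicity of solutions of free boundary problems, arXiv:2006.04770.
- [BJW] D. Bartolucci, A. Jevnikar, R. Wu, Sharp estimates, uniqueness and spikes condensation for superlinear free boundary problems arising in plasma physics, arXiv:2405.03203.
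- [BJWW] D. Bartolucci, A. Jevnikar, J. Wei, R. Wu, The Rabinowitz continuum of subcritical Gelfand problems and free boundary-type equations arising in plasma physics, arXiv:2511.15289.
- [BL] D. Bartolucci, C.-S. Lin, Existence and uniqueness for mean field equations on multiply connected domains at the critical parameter, arXiv:1208.5228.
- [BS] C. Bandle, R. Sperb, Qualitative behavior and bounds in a nonlinear plasma problem, *SIAM J. Math. Anal.* 14 (1983).
- [BZ] J. Brothers, W. Ziemer, Minimal rearrangements of Sobolev functions, *J. Reine Angew. Math.* 384 (1988).
- [CLPZZ] H.-G. Chen, P. Luo, S. Peng, F. Zhong, Y. Zhou, Uniqueness of positive solutions of the Lane–Emden equation in smooth convex planar domains, arXiv:2611.39692.
- [CR] T. Carroll, J. Ratzkin, A reverse Hölder inequality for extremal Sobolev functions, arXiv:1403.7355.
- [GNN] B. Gidas, W.-M. Ni, L. Nirenberg, Symmetry and related properties via the maximum principle, *Comm. Math. Phys.* 68 (1979).
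- [L] E. Lieb, On the lowest eigenvalue of the Laplacian for the intersection of two domains, *Invent. Math.* 74 (1983).
- [RW] X. Ren, J. Wei, On a two-dimensional elliptic problem with large exponent in nonlinearity, *Trans. Amer. Math. Soc.* 343 (1994).
- [S] T. Suzuki, Global analysis for a two-dimensional elliptic eigenvalue problem with the exponential nonlinearity, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 9 (1992).
- [T] G. Talenti, Elliptic equations and rearrangements, *Ann. Scuola Norm. Sup. Pisa* 3 (1976).
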